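\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\title[Ranks and generators of rational elliptic surfaces]{Ranks and generators over $\Q(T)$ of all rational elliptic surfaces}
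\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 14J27, 14G05}
\keywords{Rational elliptic surface, rank, Mordell--Weil group, root lattice $E_8$.}

\begin{document}

\begin{abstract}
We consider the non-constant elliptic curves $Y^2=X^3+\alpha_2X^2+\alpha_4X+\alpha_6$ over $k(T)$, where $k$ has characteristic zero and $\deg\alpha_i\leq i$. To each of them we attach a polynomial of degree at most $240$, whose irreducible factors over $k$ give a closed formula for the rank and a set of generators of the whole Mordell--Weil group. Battistoni, Bettin and Delaunay had obtained a rank formula for $k=\Q$ and $\deg\alpha_i\leq2$. We prove that $\deg\alpha_i\leq i$ is the exact range in which the rank can be read from factorization patterns uniformly in the number field. We also show that in this range a linear formula in the numbers of irreducible factors requires a polynomial of degree at least $23\,224\,320$.
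\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, the main case being $k=\Q$, and let
\begin{equation}\label{curve}
\E\colon Y^2=X^3+\alpha_2(T)X^2+\alpha_4(T)X+\alpha_6(T),\qquad \alpha_i\in k[T],
\end{equation}
be an elliptic curve over $k(T)$. We call $\E$ \emph{non-constant} if it is not isomorphic over $\kb(T)$ to a curve defined over $\kb$; a constant $j$-invariant is allowed. The group $\E(k(T))$ is then finitely generated, and we denote its rank by $r_\E$. The non-constant curves with $\deg\alpha_i\leq i$ are precisely the generic fibres of the rational elliptic surfaces. For them the Shioda--Tate formula gives the rank over $\kb(T)$, but $r_\E$ depends in addition on a Galois action.

Battistoni, Bettin and Delaunay \cite[Theorem~1]{BBD} used Nagao's formula to express $r_\E$ through the factorization of a few polynomials, when $k=\Q$ and all the $\alpha_i$ have degree at most $2$. They also proposed points which should generate a subgroup of finite index. Zingali Meira \cite{ZM} studied equations quadratic in $T$ over number fields by means of their conic bundle, and obtained bounds for $r_\E$ which are exact in many cases. In higher degree there are formulas for some curves $Y^2=X^3+\alpha_6(T)$. Bremner \cite{Bre} treated $\deg\alpha_6\leq3$, Desjardins and Naskr\k{e}cki \cite{DN} treated $\alpha_6=AT^6+B$, and recently Bao \cite{Bao} treated $\alpha_6=AT^6+BT^3+C$, giving generators up to finite index. For an arbitrary rational elliptic surface, Butler and Elsenhans \cite{BE} have an algorithm which computes the Galois representation on $\E(\Qb(T))$, and hence $r_\E$, but it does not yield a formula.

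In this paper we give one formula for the whole range $\deg\alpha_i\leq i$, with no condition on the singular fibres, together with generators of the full group $\E(k(T))$. We then show that the range is optimal.

The statement requires some notation. Substitute
\[
X=x_0+x_1T+x_2T^2,\qquad Y=y_0+y_1T+y_2T^2+y_3T^3
\]
in \eqref{curve}. Comparing the coefficients of $1,T,\dots,T^6$ gives seven equations in seven unknowns. Their solutions over $\kb$ are the \emph{integral points} of $\E$, and there are finitely many. Let $\A$ be the quotient of $k[x_0,\dots,y_3]$ by these equations, let $\lambda$ be any linear form over $k$ taking distinct values at the integral points, and let
\begin{equation}\label{defphi}
\Phi(z):=\det(z-\lambda\mid\A)=\prod_F F(z)^{m_F}
\end{equation}
be the characteristic polynomial of multiplication by $\lambda$. Here $F$ runs through the distinct monic irreducible factors of $\Phi$ in $k[z]$. The integral points $P$ with $F(\lambda(P))=0$ form a Galois orbit of size $\deg F$, and we let
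\[
Q_F:=\sum_{F(\lambda(P))=0}P\ \in\ \E(k(T)).
\]
Finally, if the abscissa of a point $Q$ is $a/b$, with $a,b$ coprime polynomials, we put $h(Q):=\max(\deg a,\deg b+2)$. We put $h(O):=0$, and $\hh(Q):=\lim_n h(nQ)/n^2$ is the canonical height.

\begin{theo}\label{main}
Let $\E$ be a non-constant elliptic curve as in \eqref{curve}, with $\deg\alpha_i\leq i$ for $i=2,4,6$. Then $\deg\Phi\leq240$, the points $Q_F$ generate $\E(k(T))$, and
\begin{equation}\label{formula}
r_\E=\frac1{60}\sum_F\frac{m_F}{\deg F}\,\hh(Q_F)
=\bigg\lfloor\frac1{960}\sum_F\frac{m_F}{\deg F}\,h(4Q_F)\bigg\rfloor .
\end{equation}
\end{theo}

The last expression uses only the factorization of $\Phi$, the group law and degrees of polynomials. In particular it requires neither a Galois group nor the types of the singular fibres.

\begin{remark}
Over an algebraically closed field, generation by the integral points is a theorem of Oguiso and Shioda \cite{OS}. Taking traces, one deduces from it that the $Q_F$ span a subgroup of finite index. Theorem~\ref{main} says that the index is always $1$. The algebra $\A$ was introduced by Shioda \cite{Sh10}, and the description of its multiplicities in Proposition~\ref{mult} is due to him.
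\end{remark}

Two questions remain: whether one can go beyond rational surfaces, and whether the weights in \eqref{formula} can be avoided, as they are in \cite{BBD}. For a triple $d=(d_2,d_4,d_6)$ of non-negative integers, let $S_d$ be the affine space over $\Q$ of the equations \eqref{curve} with $\deg\alpha_i\leq d_i$. We write $\E_s$ for the curve attached to $s\in S_d(k)$. A \emph{finite system} is a morphism $Z\to S_d$ of finite type with finite fibres, and $\omega(Z_s)$ is the number of closed points of the $k$-scheme $Z_s$. For example, $Z$ may be the set of roots of a monic polynomial whose coefficients are regular functions on a locally closed subset of $S_d$. Then $\omega(Z_s)$ is the number of its distinct irreducible factors over $k$. A \emph{counting formula} over $k$ is an identity
\begin{equation}\label{counting}
r_{\E_s}=\sum_{j=1}^n c_j\,\omega(Z_{j,s}),
\end{equation}
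with fixed finite systems $Z_j$ and fixed $c_j\in\Q$, which holds for all $s\in S_d(k)$ such that $\E_s$ is a non-constant elliptic curve. Numbers of factors counted with multiplicity, degrees of greatest common divisors and tests for being a square can all be written in this way. Thus \cite[Theorem~1]{BBD} is a counting formula over $\Q$ for $d=(2,2,2)$.

\begin{theo}\label{range}
The following are equivalent, where $s$ is restricted to the parameters of non-constant elliptic curves.
\begin{enumerate}
\item[(i)] $d_i\leq i$ for $i=2,4,6$.
\item[(ii)] There is one counting formula on $S_d$ which holds over every number field.
\item[(iii)] There are finite systems $Z_1,\dots,Z_n$ such that, for each number field $k$, the rank $r_{\E_s}$ for $s\in S_d(k)$ is determined by the lists of degrees of the closed points of $Z_{1,s},\dots,Z_{n,s}$.
\item[(iv)] There is a constant $c$ such that, for all $s\in S_d(\Qb)$, the group $\E_s(\Qb(T))$ is generated by points whose abscissae have degree at most $c$.
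\end{enumerate}
\end{theo}

In particular (ii)--(iv) fail for $d=(3,3,3)$. The negative part rests on the density of jumps of the Picard number in families of K3 surfaces \cite{Og}, and it uses arbitrarily large number fields. We do not decide whether a formula valid over $\Q$ alone can exist outside the range (i). The next result concerns $\Q$ itself, and explains why the weights in \eqref{formula} are needed in practice.

\begin{theo}\label{large}
Suppose that \eqref{counting} is a counting formula over $\Q$ for $d=(2,4,6)$. Then, for some $j$ and some $s\in S_d(\Q)$, the scheme $Z_{j,s}$ has a closed point of degree at least $23\,224\,320$.
\end{theo}

The paper is organized as follows. Theorem~\ref{main} is proved in Section~\ref{secmain}, where it is reduced to two properties of the roots of $E_8$. Section~\ref{secappl} contains two specialization lemmas, sharp estimates for the generators, and examples. Theorems~\ref{range} and~\ref{large} are proved in Sections~\ref{secrange} and~\ref{seclarge}. Section~\ref{secalg} comments on the computation of the points $Q_F$.

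\section{Proof of Theorem~\ref{main}}\label{secmain}

\subsection{Reduction to the lattice $E_8$}\label{reduction}
We regard $\alpha_i$ as a binary form of degree $i$, so that the discriminant $\Delta$ is a form of degree $12$. Equation~\eqref{curve} is minimal at every point of $\PP^1(\kb)$. Otherwise the minimal discriminant would have degree $0$, and $\E$ would be constant.

Let $\X\to\PP^1$ be the Kodaira--N\'eron model of $\E$ over $\kb$, and let $\ff$ be the class of a fibre. We identify points of $\E(\kb(T))$ with sections. Let $\Lambda$ be the orthogonal complement of $O$ and $\ff$ in the N\'eron--Severi group, with the pairing $(v,v'):=-v\cdot v'$. We use the following standard facts \cite{Sh90,OS}.
\begin{itemize}
\item Every section has self-intersection $-1$, and $\Lambda$ is the even unimodular lattice $E_8$. It has $240$ \emph{roots}, that is vectors of norm $2$. Its isometry group is the Weyl group $W$, of order $696\,729\,600$.
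\item Restriction to the generic fibre is a surjective Galois equivariant homomorphism $\pi\colon\Lambda\to\E(\kb(T))$. Its kernel $\Lambda_0$ is spanned by the components of fibres which do not meet $O$.
\item If $v^\flat$ is the orthogonal projection of $v$ to $\Lambda_0^\perp\otimes\Q$, then $\hh(\pi(v))=(v^\flat,v^\flat)$.
\item One has $h(Q)=2+2\,Q\cdot O$ and $\hh(Q)=h(Q)-\sum_t\mathrm{contr}_t(Q)$, where $t$ runs through the reducible fibres. The term $\mathrm{contr}_t(Q)$ is non-negative, and it is at most $\frac n4,\ 1+\frac n4,\ \frac12,\ \frac23,\ \frac43,\ \frac32$ for the types $I_n$, $I_n^*$, $III$, $IV$, $IV^*$, $III^*$ respectively.
\end{itemize}
For these types $\Delta$ vanishes to order $n,n+6,3,4,8,9$. Hence $\mathrm{contr}_t(Q)\leq\frac14\operatorname{ord}_t\Delta$, and
\begin{equation}\label{hdiff}
0\leq h(Q)-\hh(Q)\leq3 .
\end{equation}
For a section $Q$ we put
\begin{equation}\label{lift}
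v_Q:=Q-O-(Q\cdot O+1)\ff .
\end{equation}
Then $v_Q\in\Lambda$, $\pi(v_Q)=Q$ and $(v_Q,v_Q)=h(Q)$. The map $Q\mapsto v_Q$ commutes with the Galois action. The integral points are the sections $P$ disjoint from $O$, and for these $v_P$ is a root. So they are finite in number, and
\[
\Phi(z)=\prod_{P\text{ integral}}(z-\lambda(P))^{m(P)},
\]
where $m(P)$ is the dimension of the local ring of $\A\otimes\kb$ at $P$.

\subsection{The multiplicities of $\Phi$}
We include a proof of the following result of Shioda \cite{Sh10}, since the weights in \eqref{formula} depend on it.

\begin{prop}\label{mult}
If $\rho$ is a root, then $\pi(\rho)$ is either $O$ or an integral point. For each integral point $P$ there are exactly $m(P)$ roots $\rho$ with $\pi(\rho)=P$.
\end{prop}

\begin{proof}
By the Lefschetz principle we may take $k=\C$. Deform the $\alpha_i$ holomorphically, with a parameter $\varepsilon$ in a small disc $D$, so that $\Delta$ has $12$ distinct zeros for $\varepsilon\neq0$. The Weierstrass surfaces form a family $\mathcal W\to D$. Its central fibre has at worst rational double points and its other fibres are smooth. After replacing $\varepsilon$ by a root of it, this family has a simultaneous minimal resolution $\mathcal Y\to\mathcal W$ \cite{Bri,Tyu}, with $\mathcal Y_0=\X$. We identify the groups $H^2(\mathcal Y_\varepsilon,\Z)$ with each other.

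For $\varepsilon\neq0$ all fibres of $\mathcal Y_\varepsilon\to\PP^1$ are irreducible, so $\pi$ is bijective with inverse \eqref{lift}. Thus there are exactly $240$ integral points $P_\rho(\varepsilon)$, of classes $O+\ff+\rho$. They are simple solutions of the seven equations. Indeed, a tangent vector to the solution scheme at $P$ is a global section of the normal bundle of the curve $P$, and this bundle has degree $-1$.

Fix $\rho$. The fibres of $\mathcal Y\to D$ are rational surfaces, so $H^2(\mathcal Y,\mathcal O)=0$ and $O+\ff+\rho$ is the class of a line bundle on $\mathcal Y$. Its direct image on $D$ is free of rank one. A generator vanishes on a divisor $\mathcal D$ which contains no surface $\mathcal Y_\varepsilon$ and satisfies $\mathcal D_\varepsilon=P_\rho(\varepsilon)$ for $\varepsilon\ne0$. The divisor $\mathcal D_0$ is effective with $\mathcal D_0\cdot\ff=1$, so it is the sum of the section $\pi(\rho)$ and of components of fibres. Moreover $\mathcal D_0\cdot O=0$.

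Suppose that $\pi(\rho)\neq O$. Then $\mathcal D_0$ is disjoint from $O$, and in particular $\pi(\rho)$ is integral. The image of $\mathcal D$ in $\mathcal W$ avoids the zero section, so it is finite over $\PP^1\times D$. It is also bimeromorphic to this manifold, hence isomorphic to it. Therefore the coefficient vector of $P_\rho(\varepsilon)$ in $\C^7$ is holomorphic at $\varepsilon=0$, with value that of $\pi(\rho)$.

Suppose that $\pi(\rho)=O$. The map $\mathcal D\to D$ is open, so the distance from the curve $P_\rho(\varepsilon)$ to the zero section tends to $0$ with $\varepsilon$. Hence its coefficient vector tends to infinity.

Finally, $P$ is an isolated solution of seven equations in seven unknowns. By conservation of number, $m(P)$ is the number of solutions of the deformed system which tend to $P$. The proposition follows.
\end{proof}

\subsection{Sums of roots}
The first property of $E_8$ that we need is classical.

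\begin{lemma}\label{frame}
If $e$ is the orthogonal projection of $\Lambda\otimes\Q$ to a subspace of dimension $r$, then $\sum_\rho(e\rho,e\rho)=60\,r$, the sum being over all roots.
\end{lemma}

\begin{proof}
The operator $v\mapsto\sum_\rho(\rho,v)\rho$ commutes with $W$, which acts absolutely irreducibly, so it is a scalar. Its trace is $480$, so the scalar is $60$. Now compose with $e$ and take the trace.
\end{proof}

The second property is responsible for the index being $1$.

\begin{prop}\label{orbits}
For every subgroup $G$ of $W$, the lattice $\Lambda^G$ is generated by the sums of the $G$-orbits of roots. It is also generated by those of its vectors which are $W$-conjugate to a fundamental weight.
\end{prop}

\begin{proof}
The fundamental weights $\varpi_1,\dots,\varpi_8$ are a basis of $\Lambda$. Let $v\in\Lambda^G$. After conjugating $v$ and $G$ by an element of $W$, we may assume that $v=\sum a_i\varpi_i$ with integers $a_i\geq0$. The stabilizer of $v$ is then generated by the simple reflections $s_i$ with $a_i=0$ \cite[Ch.~V, \S3.3]{Bou}. Hence $G$ fixes every $\varpi_i$ with $a_i\neq0$. This proves the second assertion, and reduces the first to the case $v=\varpi_i$.

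For $j\geq1$ let $\Sigma_j$ be the set of roots with $(\rho,\varpi_i)=j$, and let $n_j$ be its size. This set is stable under the stabilizer of $\varpi_i$, which contains $G$ and whose fixed space is the line through $\varpi_i$. So $\Sigma_j$ is a union of $G$-orbits, and its sum is a multiple of $\varpi_i$. Pairing with $\varpi_i$ gives
\begin{equation}\label{levels}
\sum_{\rho\in\Sigma_j}\rho=b_j\varpi_i,\qquad b_j=\frac{j\,n_j}{(\varpi_i,\varpi_i)} .
\end{equation}
Now $n_j$ is the number of roots in which the $i$-th simple root has coefficient $j$. The list of roots in \cite[Planche~VII]{Bou} gives the following values.
\[
\begin{array}{c|c|l|l}
i&(\varpi_i,\varpi_i)&n_1,n_2,\dots&b_1,b_2,\dots\\ \hline
1&4&64,\,14&16,\,7\\
2&8&56,\,28,\,8&7,\,7,\,3\\
3&14&42,\,35,\,14,\,7&3,\,5,\,3,\,2\\
4&30&30,\,30,\,20,\,15,\,6,\,5&1,\,2,\,2,\,2,\,1,\,1\\
5&20&40,\,30,\,20,\,10,\,4&2,\,3,\,3,\,2,\,1\\
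6&12&48,\,30,\,16,\,3&4,\,5,\,4,\,1\\
7&6&54,\,27,\,2&9,\,9,\,1\\
8&2&56,\,1&28,\,1
\end{array}
\]
(As a check, $\sum_j jb_j=30$ in each row, as Lemma~\ref{frame} requires.) In each row the integers $b_j$ have greatest common divisor $1$. So $\varpi_i$ is an integral combination of the sums \eqref{levels}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
The bound $\deg\Phi\leq240$ follows from Proposition~\ref{mult}. Let $G\subseteq W$ be the image of $\Gal(\kb/k)$.

Let $Q\in\E(k(T))$. Then $v_Q\in\Lambda^G$, so by Proposition~\ref{orbits} it is an integral combination of sums of $G$-orbits of roots. By Proposition~\ref{mult}, $\pi$ maps such an orbit either to $O$ or onto the orbit of integral points attached to some $F$. In the second case all fibres of this map have the same size, by equivariance, so the sum of the orbit is mapped to an integer multiple of $Q_F$. Hence $Q=\pi(v_Q)$ lies in the group generated by the $Q_F$.

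Next, $\pi$ identifies $(\Lambda_0^\perp\otimes\Q)^G$ with $\E(k(T))\otimes\Q$, which has dimension $r_\E$. The orthogonal projection to this subspace is
\[
e(v)=\frac1{|G|}\sum_{g\in G}g\,v^\flat .
\]
If $\pi(\rho)=O$, then $e\rho=0$. If $\pi(\rho)$ lies in the orbit attached to $F$, then $e\rho$ corresponds to $Q_F/\deg F$, and so $(e\rho,e\rho)=\hh(Q_F)/(\deg F)^2$. By Proposition~\ref{mult} this happens for exactly $m_F\deg F$ roots. Lemma~\ref{frame} now gives the first equality in \eqref{formula}. Together with \eqref{hdiff} and $\hh(4Q_F)=16\,\hh(Q_F)$, it implies
\[
0\leq\frac1{960}\sum_F\frac{m_F}{\deg F}\,h(4Q_F)-r_\E\leq\frac{3\cdot240}{960}<1,
\]
which is the second equality.\qed

\section{Applications: generic families, estimates for the generators, examples}\label{secappl}

\subsection{Generic families}
Let $U$ be an integral locally closed subscheme of $S_{(2,4,6)}$, with generic point $\eta$ and function field $K$. Assume that $\E_\eta$ is a non-constant elliptic curve. Let $M:=\E_\eta(\overline K(T))$, and let $K'/K$ be a finite Galois extension, with group $\Gamma$, such that $M=\E_\eta(K'(T))$. After shrinking $U$, its normalization $U'$ in $K'$ is an \'etale Galois cover of $U$. For $s\in U(k)$, a point of $U'(\kb)$ above $s$ determines a homomorphism $\Gal(\kb/k)\to\Gamma$. Its image $\Gamma_s$ is well defined up to conjugacy.

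\begin{lemma}\label{spec}
After shrinking $U$ further, specialization gives a height preserving isomorphism $M^{\Gamma_s}\simeq\E_s(k(T))$ for all $k$ and all $s\in U(k)$.
\end{lemma}

\begin{proof}
Shrink $U$ so that the Kodaira--N\'eron model of $\E_\eta$ extends to a smooth projective family, whose members are the models of the $\E_s$, and so that the geometric components of reducible fibres specialize bijectively. Specialization embeds the lattice $\Lambda$ of $\E_\eta$ isometrically in that of $\E_s$. Both are unimodular of rank $8$, so this is an isomorphism, and it identifies the sublattices $\Lambda_0$. It therefore induces an equivariant isometry $M\simeq\E_s(\kb(T))$, and we take invariants.
\end{proof}

We apply this to the family
\begin{equation}\label{shioda}
Y^2=X^3+(p_0+p_1T+p_2T^2+p_3T^3)X+q_0+q_1T+q_2T^2+q_3T^3+T^5,
\end{equation}
for which $K=\Q(p_0,\dots,q_3)$. Shioda \cite{Sh91} proved that here $\Lambda_0=0$, so that $M=\Lambda$. He also proved that the field of definition of $M$ is a purely transcendental field $K_1=\Q(u_1,\dots,u_8)$, that the action on $\Lambda$ identifies $\Gal(K_1/K)$ with $W$, and that $W$ acts on $\bigoplus\Q u_i$ by its reflection representation.

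\begin{lemma}\label{realize}
Consider the family \eqref{shioda}, with any $K'\supseteq K_1$ as above. Let $G\subseteq W$ be cyclic or generated by reflections, and let $\Gamma_G$ be its inverse image in $\Gamma$. Then $\Gamma_s$ is conjugate to $\Gamma_G$ for a Zariski dense set of $s\in U(\Q)$.
\end{lemma}

\begin{proof}
If $G$ is generated by reflections, the fixed field $K_1^G$ of $\Gamma_G$ is purely transcendental over $\Q$ by Chevalley's theorem. We conclude by Hilbert's irreducibility theorem.

If $G$ is cyclic, choose a Galois extension $L/\Q$ with group $G$ and with $L\cap K'=\Q$. Then $\Gal(K'L/K)=\Gamma\times G$. The fixed field of the graph of $\Gamma_G\to G$ is $K_2=L(u_1,\dots,u_8)^G$, where $G$ acts both on $L$ and on the $u_i$. By Galois descent $\bigoplus Lu_i$ has an invariant basis $u_1',\dots,u_8'$, and $K_2=\Q(u'_1,\dots,u'_8)$. We apply Hilbert's theorem to $K'L/K_2$, whose group projects isomorphically onto $\Gamma_G$.
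\end{proof}

\subsection{Estimates for the generators}

\begin{corol}
Let $\E$ be as in Theorem~\ref{main}. Then $\E(k(T))$ is generated by points with $\hh\leq30$. If $\Phi$ has an irreducible factor of degree larger than $126$, then $\E(k(T))=\{O\}$. Both constants are optimal for $k=\Q$.
\end{corol}

\begin{proof}
By \eqref{lift} we have $\E(k(T))=\pi(\Lambda^G)$. As $\hh(\pi(v))\leq(v,v)$, the first claim follows from Proposition~\ref{orbits} and the table in its proof. If $\Lambda^G\neq0$, then after conjugation $G$ fixes some $\varpi_i$, and $(\rho,\varpi_i)$ is constant on each orbit of roots. So the size of an orbit is at most some $n_j$ or $240-2\sum_jn_j$, and these numbers are at most $126$. Every orbit of integral points is the image of an orbit of roots, which gives the second claim.

For optimality, apply Lemmas~\ref{spec} and~\ref{realize} to the stabilizer of $\varpi_i$. We get curves with $\Lambda_0=0$ and $\E(\Q(T))=\Z\,\pi(\varpi_i)$. For $i=4$ the generator has height $30$. For $i=8$ the $126$ roots of $E_7$ form one orbit.
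\end{proof}

\begin{ex}
Take $i=2$ in the last construction, so that $\E(\Q(T))=\Z Q$ with $\hh(Q)=8$. The polynomial $\Phi$ is square-free, with factors of degrees $8,8,28,28,56,56,56$. By \eqref{levels} the points $Q_F$ are $\pm3Q$, $\pm7Q$, $\pm7Q$ and $O$. Together they generate the group, although none of them does so alone. Formula~\eqref{formula} reads
\[
r_\E=\frac{2\cdot 8}{60}\Big(\frac98+\frac{49}{28}+\frac{49}{56}\Big)=1 .
\]
\end{ex}

\begin{ex}
Let $\E\colon Y^2=X^3+T^3+T^2$, one of the curves considered in \cite{Bre}. It has a fibre of type $IV$ at $0$ and one of type $I_0^*$ at infinity, so $\Lambda_0=A_2\oplus D_4$ contains $30$ roots. Let $P_j=(-\zeta_3^jT,T)$ for $j=0,1,2$. Then $P_0+P_1+P_2=O$ and $\hh(P_j)=\frac13$. The points $\pm P_j$, $P_i-P_j$ (for $i\neq j$) and $\pm2P_j$ are integral. They meet a non-identity component at both fibres, only at infinity, and only at $0$ respectively. A non-zero class of $D_4^*/D_4$ has $8$ minimal vectors and one of $A_2^*/A_2$ has $3$, so the multiplicities are $24$, $8$ and $3$. As $6(24+8+3)=240-30$, the list is complete. Up to sign, the orbits over $\Q$ with non-zero sum are
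\[
\{P_0\},\quad\{P_1,P_2\},\quad\{P_0-P_1,P_0-P_2\},\quad\{2P_0\},\quad\{2P_1,2P_2\},
\]
with sums $P_0,-P_0,3P_0,2P_0,-2P_0$. Thus $r_\E=\frac2{60}(8+4+12+4+2)=1$ and $\E(\Q(T))=\Z\cdot(-T,T)$.
\end{ex}

\section{Families of larger degree}\label{secrange}

In this section we prove Theorem~\ref{range}. The implication (ii)$\Rightarrow$(iii) is clear, and (i)$\Rightarrow$(iv) is the case $k=\Qb$ of Theorem~\ref{main}.

\subsection{The rational range}
We show that (i) implies (ii). A finite system over a locally closed subscheme of $S_d$ is also one over $S_d$, with empty fibres elsewhere. By Noetherian induction it is therefore enough to find a counting formula on a dense open subset of any integral subscheme $U$ of $S_d$. If $\E_\eta$ is singular or constant, the same holds on a dense open subset and there is nothing to prove. Otherwise we use Lemma~\ref{spec}. By Artin's induction theorem, the character of $M\otimes\Q$ equals $\sum_Hc_H\operatorname{Ind}_H^\Gamma1$, where $H$ runs through the cyclic subgroups of $\Gamma$ and $c_H\in\Q$. Taking dimensions of $\Gamma_s$-invariants, we obtain
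\[
r_{\E_s}=\sum_Hc_H\,|\Gamma_s\backslash\Gamma/H|=\sum_Hc_H\,\omega\big((U'/H)_s\big).
\]

\subsection{Beyond the rational range}
If (i) fails, then $S_d$ contains one of the following three lines, with parameter $b$.
\[
\begin{array}{l|l|c}
\E_b&\text{finite singular fibres}&\text{fibre at }\infty\\ \hline
Y^2=X^3+(T^3+T)X^2+b&4(T^3+T)^3+27b=0&I_9^*\\
Y^2=X^3+(T^5+T)X+b&4(T^5+T)^3+27b^2=0&III^*\\
Y^2=X^3+T^7+T+b&T^7+T+b=0&II^*
\end{array}
\]
Write the equation in the middle column as $g(T)+c(b)=0$, with $g(0)=0$. On a dense open subset $B$ of the line its roots are simple, the fibres above them are irreducible, and the Kodaira--N\'eron models $\X_b$ form a smooth projective family. Their Euler number is $24$, so they are K3 surfaces. Let $r(b)$ be the rank of $\E_b(\C(T))$. All transcendental $b$ are conjugate under $\Aut(\C)$, so they give the same value $r_0$.

\begin{prop}\label{jumps}
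There are infinitely many $b\in B(\Qb)$ with $r(b)=r_0$, and infinitely many with $r(b)>r_0$.
\end{prop}

\begin{proof}
By the Shioda--Tate formula, $r(b)$ differs from the Picard number of $\X_b$ by a constant. A smooth proper family over an irreducible $\Qb$-variety has a member over a $\Qb$-point with the same Picard number as the geometric generic fibre (Andr\'e; see \cite[Theorem~1.1]{MP}). Applying this to the complements of finite subsets of $B$ gives the first claim.

Next we show that the $\X_b$, for $b$ in a disc, are not all isomorphic. A K3 surface has only countably many elliptic fibrations, since each is determined by the class of its fibre. So it suffices to show that, given $b$, only finitely many $b'$ give an isomorphic fibration. The induced automorphism of $\PP^1$ fixes $\infty$, which carries the only reducible fibre. It sends the roots of $g+c(b)$ to those of $g+c(b')$. Both sets have sum zero, so the automorphism is $T\mapsto\mu T$. With $n=\deg g$ we get $g(\mu T)=\mu^ng(T)$ and $c(b')=\mu^nc(b)$. As $g$ is not a monomial, there are finitely many possible $\mu$, and thus finitely many $b'$.

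By a theorem of Oguiso \cite[Theorem~1.1]{Og}, in a smooth family of K3 surfaces over a disc whose members are not all isomorphic, the Picard number exceeds its minimum on a dense countable set. By countability the minimum corresponds to $r_0$. So this dense set consists of algebraic numbers $b$ with $r(b)>r_0$.
\end{proof}

Suppose that (iii) holds. After shrinking $B$, the number of geometric points of each $Z_{j,b}$ does not depend on $b\in B$. Choose $b_1,b_2\in B(\Qb)$ with $r(b_1)\neq r(b_2)$. Let $k$ be a number field over which $b_1$, $b_2$, all points of the $Z_{j,b_i}$ and all points of the groups $\E_{b_i}(\Qb(T))=\E_{b_i}(\C(T))$ are defined. Over $k$ the two curves have the same lists of degrees and different ranks, a contradiction.

Suppose that (iv) holds. The points whose abscissa has degree at most $c$ are parametrized by a scheme of finite type over $B$, with coordinates the coefficients of their numerators and monic denominators. After shrinking $B$, every irreducible component of this scheme dominates $B$. Let $b\in B(\Qb)$, and let $\overline K$ be an algebraic closure of $\Qb(B)$. Each of these points on $\E_b$ is then the reduction of a $\overline K(T)$-point of the generic curve at some place of $\overline K$ above $b$. All such places are conjugate, so we may use the same one for all the points. Reduction is a group homomorphism, and by (iv) it is surjective. Hence $r(b)\leq r_0$ for all $b\in B(\Qb)$, contradicting Proposition~\ref{jumps}. This completes the proof of Theorem~\ref{range}.\qed

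\section{The size of a counting formula}\label{seclarge}

Let $w\in W$ be the square of a Coxeter element. Its characteristic polynomial is the $15$-th cyclotomic polynomial. Hence $\tr w=1$, the group $\langle w\rangle$ acts irreducibly on $V:=\Lambda\otimes\Q$, and neither $w^3$ nor $w^5$ fixes a non-zero vector. Theorem~\ref{large} will follow from the fact that all large subgroups containing $w$ also contain $-1$.

\subsection{Subgroups of $W$ not containing $-1$}

\begin{lemma}\label{involution}
No involution in $W$ inverts one of $w^3$, $w^5$ and commutes with the other.
\end{lemma}

\begin{proof}
Suppose that the involution $\iota$ inverts $g$ and commutes with $g'$, where $\{g,g'\}=\{w^3,w^5\}$. Let $\Lambda^+$ be the sublattice fixed by $\iota$. The operator $g+g^{-1}$ is either $-1$ or a root of $z^2+z-1$, and it commutes with $\iota$. So it is a bijection of $\Lambda^+$. For $v\in\Lambda^+$ we have $(g+g^{-1})v=(1+\iota)gv$, whence $\Lambda^+=(1+\iota)\Lambda$.

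Since $\Lambda$ is unimodular, the dual of $\Lambda^+$ is the orthogonal projection of $\Lambda$, namely $\frac12(1+\iota)\Lambda=\frac12\Lambda^+$. Thus $\Lambda^+$, with the pairing divided by $2$, is a positive definite unimodular lattice. Its rank $n$ satisfies $1\leq n\leq7$ because $\iota\neq\pm1$, so it is isometric to $\Z^n$. Then $g'$ acts on it as a signed permutation of odd order, and the sum of the orbit of a basis vector is a non-zero fixed vector. This is a contradiction.
\end{proof}

We also use the following consequence of the tables in \cite{HM}. A non-abelian finite simple group with an irreducible complex representation of degree $2$, $4$ or $8$ is either $\mathfrak A_5$, in degree $4$, or one of $\mathfrak A_6$, $\mathfrak A_9$, $\mathrm{PSL}_2(7)$, $\mathrm{PSL}_2(8)$, in degree $8$. For $\mathfrak A_5$ and $\mathfrak A_9$ the representation is the non-trivial constituent of the natural permutation representation.

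\begin{prop}\label{thirty}
If a subgroup $H$ of $W$ contains $w$ and does not contain $-1$, then $|H|\leq30$.
\end{prop}

\begin{proof}
Let $N$ be any normal subgroup of $H$. The isotypic components of the $\Q[N]$-module $V$ are permuted transitively by $\langle w\rangle$. Their number divides both $15$ and $8$, so it is $1$. The irreducible constituents of $V\otimes\C$ under $N$ are therefore Galois conjugate. Hence they are faithful, and their common degree divides $8$. A central involution of $N$ would act as $-1$ on each of them, so the centre of $N$ has odd order.

First take for $N$ the layer of $H$, that is the product of its subnormal quasisimple subgroups, and suppose $N\neq1$. As $N$ is perfect, its centre acts on a constituent by scalars of determinant $1$. So the centre has order dividing $8$, and is trivial. Thus $N$ is a direct product of non-abelian simple groups, and a constituent is a tensor product of non-trivial representations of the factors. By the list above $N$ is simple, and there are two cases.
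\begin{itemize}
\item The degree is $8$. By Schur's lemma the centralizer of $N$ in $H$ lies in $\{\pm1\}$, so it is trivial and $H\subseteq\Aut(N)$. Among the four possible groups, only $\Aut(\mathfrak A_9)$ has an element of order $15$. Then $w$ is a permutation of cycle type $(5,3,1)$ and fixes a non-zero vector of $V$, which is false.
\item The degree is $4$ and $N=\mathfrak A_5$. The centralizer $C$ of $N$ in $H$ embeds in $\mathrm{GL}_2(\Q)$, so it has no element of order $5$. As $w$ has odd order, it induces an inner automorphism of $N$ and so lies in $N\times C$. Its two components must have orders $5$ and $3$. Hence $w^3\in N$ and $w^5\in C$. An involution of $\mathfrak A_5$ inverting $w^3$ then contradicts Lemma~\ref{involution}.
\end{itemize}

So the layer is trivial, and consequently the Fitting subgroup of $H$ contains its own centralizer \cite[(31.13)]{Asc}. Now take for $N$ the Fitting subgroup. It is nilpotent with centre of odd order, so it has odd order. The degree of a constituent is then odd and divides $8$. Thus $N$ is cyclic, of odd order $n$, and $V$ is a vector space over $\Q(\zeta_n)$. This forces $n\mid15$. The group $H/N$ embeds in the $2$-group $(\Z/n\Z)^\times$, so $w\in N$ and $n=15$.

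A Sylow $2$-subgroup of $H$ therefore embeds in $(\Z/15\Z)^\times$ through its action on $\langle w\rangle$. By Lemma~\ref{involution} its image contains neither $4$ nor $11$. The residues $2,7,8,13$ have square $4$, so the image lies in $\{\pm1\}$. Hence $|H|\leq30$.
\end{proof}

\subsection{Proof of Theorem~\ref{large}}
Restrict \eqref{counting} to the family \eqref{shioda}. Let $\Omega_j$ be the finite set of geometric points of $Z_{j,\eta}$, and choose $K'\supseteq K_1$ so that all of them are defined over $K'$. After shrinking $U$, each reduced scheme $Z_j$ is finite \'etale over $U$, and $\omega(Z_{j,s})=|\Gamma_s\backslash\Omega_j|$. Let $\overline\Omega_j$ be the quotient of $\Omega_j$ by $\Gal(K'/K_1)$, on which $W$ acts. Lemmas~\ref{spec} and~\ref{realize} give
\[
\dim V^G=\sum_jc_j\,|G\backslash\overline\Omega_j|
\]
for every cyclic subgroup $G$ of $W$. A $\Q$-linear combination of characters of rational representations is constant on the generators of each cyclic subgroup. By induction on the order, it is determined by its averages over the cyclic subgroups. Therefore
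\[
\tr g=\sum_jc_j\,\#\{x\in\overline\Omega_j:gx=x\}\qquad\text{for all }g\in W .
\]
Since $\tr w\neq\tr(-w)$, some $\overline\Omega_j$ contains an orbit $W/H$ on which $w$ and $-w$ have different numbers of fixed points. In particular $-1\notin H$. As $(-w)^{15}=-1$, the element $-w$ has no fixed point on $W/H$. So $w$ has one, and after conjugating $H$ we have $w\in H$. By Proposition~\ref{thirty},
\[
|W/H|\geq\frac{696\,729\,600}{30}=23\,224\,320 .
\]
Hence $\Omega_j$ contains a $\Gamma$-orbit of at least this size. By Hilbert's theorem there is $s\in U(\Q)$ with $\Gamma_s=\Gamma$, and for this $s$ the orbit is a closed point of $Z_{j,s}$.\qed

\section{Algorithmic remarks}\label{secalg}

A Gr\"obner basis of the seven equations gives the matrix of $\lambda$ on $\A$, and hence $\Phi$. The form $\lambda$ separates the integral points exactly when it generates the reduced algebra $\A_{\mathrm{red}}$. In that case $\A_{\mathrm{red}}=\prod_Fk[z]/(F)$, and the images of $x_0,\dots,y_3$ in $k[z]/(F)$ are the coefficients of one point of the orbit attached to $F$.

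The point $Q_F$ is the trace of this point, and no splitting field is needed to find it. Indeed, the orbit is a divisor $D_F$ on $\E$ defined over $k(T)$, and $Q_F$ is the unique effective divisor linearly equivalent to $D_F-(\deg F-1)O$. It can therefore be computed by linear algebra over $k(T)$; a recursive procedure for such traces, due to Mascot, is described in \cite[Section~5.1.2]{BBD}. Thus the factorization of $\Phi$ is the only step in Theorem~\ref{main} which is not a sequence of field operations and tests for zero.

\begin{thebibliography}{BBD21}

\bibitem[Asc00]{Asc} M.~Aschbacher, \emph{Finite group theory}, 2nd ed., Cambridge University Press, 2000.

\bibitem[Bao26]{Bao} Z.~Bao, \emph{A formula for the rank over $\Q(t)$ of the elliptic curve $y^2=x^3+At^6+Bt^3+C$}, arXiv:2609.16349.

\bibitem[BBD21]{BBD} F.~Battistoni, S.~Bettin and C.~Delaunay, \emph{Ranks of elliptic curves over $\Q(T)$ of small degree in $T$}, arXiv:2109.00738.

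\bibitem[BE26]{BE} B.~Butler and A.-S.~Elsenhans, \emph{Arithmetic information of rational elliptic surfaces, and Shioda's rank 68 elliptic surface}, arXiv:2601.17182.

\bibitem[Bou68]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem[Bre91]{Bre} A.~Bremner, \emph{Some simple elliptic surfaces of genus zero}, Manuscripta Math. 73 (1991).

\bibitem[Bri68]{Bri} E.~Brieskorn, \emph{Die Aufl\"osung der rationalen Singularit\"aten holomorpher Abbildungen}, Math. Ann. 178 (1968).

\bibitem[DN24]{DN} J.~Desjardins and B.~Naskr\k{e}cki, \emph{Geometry of the del Pezzo surface $y^2=x^3+Am^6+Bn^6$}, Ann. Inst. Fourier 74 (2024).

\bibitem[HM01]{HM} G.~Hiss and G.~Malle, \emph{Low-dimensional representations of quasi-simple groups}, LMS J. Comput. Math. 4 (2001); corrigenda, ibid. 5 (2002).

\bibitem[MP12]{MP} D.~Maulik and B.~Poonen, \emph{N\'eron--Severi groups under specialization}, Duke Math. J. 161 (2012).

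\bibitem[Ogu03]{Og} K.~Oguiso, \emph{Local families of K3 surfaces and applications}, J. Algebraic Geom. 12 (2003).

\bibitem[OS91]{OS} K.~Oguiso and T.~Shioda, \emph{The Mordell--Weil lattice of a rational elliptic surface}, Comment. Math. Univ. St. Pauli 40 (1991).

\bibitem[Shi90]{Sh90} T.~Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ. St. Pauli 39 (1990).

\bibitem[Shi91]{Sh91} T.~Shioda, \emph{Construction of elliptic curves with high rank via the invariants of the Weyl groups}, J. Math. Soc. Japan 43 (1991).

\bibitem[Shi10]{Sh10} T.~Shioda, \emph{Gr\"obner basis, Mordell--Weil lattices and deformation of singularities, I, II}, Proc. Japan Acad. Ser. A 86 (2010).

\bibitem[Tyu70]{Tyu} G.~N.~Tyurina, \emph{Resolution of singularities of flat deformations of rational double points}, Funct. Anal. Appl. 4 (1970).

\bibitem[Zin24]{ZM} F.~Zingali Meira, \emph{Conic bundles and Mordell--Weil ranks of elliptic surfaces}, arXiv:2410.12066.

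\end{thebibliography}

\end{document}
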